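\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\TT}{\mathscr{T}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Algebraic relations among values of certain Lambert series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For even $a\geq0$ the Lambert series $\sum_{n\geq1}\sigma_a(n)q^n$ is not modular, and Nesterenko's theorem says nothing about its values. Take any finite collection of these series, their derivatives and Ramanujan's functions $P,Q,R$. We show that their values satisfy no polynomial relation of bounded degree and height at most $H$ at all but $O(\log B\log\log H)$ of the algebraic points of bounded degree and height at most $B\leq H$ in a disc $|q|\leq\rho<1$. A measure of algebraic independence is obtained as well. In particular, at $q=1/t$ there is no relation of height at most $\exp(\exp B)$ for almost all rational $t>1$ with numerator at most $B$. The main tool is a polynomial multiplicity estimate, valid for complex exponents $a$. It is derived from the obstruction to modularity by letting the partial quotients of a continued fraction take complex values. The irrationality of an individual value is not proved. An example shows that the order $\log\log H$ is attained once the coefficients are perturbed by $n^{\epsilon}$.
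\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{intro}

For $a\in\C$ and $|q|<1$, the Lambert series of $\sigma_a(n):=\sum_{d|n}d^a$ is
\begin{equation*}
F_a(q):=\sum_{n=1}^{\infty}\frac{n^aq^n}{1-q^n}=\sum_{n=1}^{\infty}\sigma_a(n)q^n.
\end{equation*}
We write $\theta:=q\,\frac{d}{dq}$. Ramanujan's functions are
\begin{equation*}
P:=1-24F_1,\qquad Q:=1+240F_3,\qquad R:=1-504F_5.
\end{equation*}
When $a$ is a positive odd integer, every $\theta^jF_a$ is a polynomial in $P,Q,R$. Nesterenko \cite{nes} proved that $P(\alpha),Q(\alpha),R(\alpha)$ are algebraically independent for each algebraic $\alpha$ with $0<|\alpha|<1$, so in this case all relations among the values are known.

For even $a\geq0$ the numbers $F_a(q)$ are $q$-analogues of Euler's constant and of the odd zeta values, and much less is known. Chowla \cite{chowla} conjectured that
\[
F_0(1/t)=\sum_{n=1}^{\infty}\frac{1}{t^n-1}
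\]
is irrational for every rational $t>1$. Erd\H{o}s \cite{erdos} proved this for integers $t$; see also Borwein \cite{borwein}. Bundschuh and V\"a\"an\"anen \cite{bv} allowed $t$ to have a small denominator. For an integer $b$ with $|b|\geq2$, Krattenthaler, Rivoal and Zudilin \cite{krz} showed that $F_a(1/b)$ is irrational for infinitely many even $a$. Jouhet and Mosaki \cite{jm} showed that one of $a=2,4,6,8$ has this property. On the functional side, Pupyrev \cite{pup} obtained independence results from the behaviour at roots of unity. Zudilin \cite[Section 5]{zud} predicted that $P,Q,R,F_0,F_2,F_4,\dots$ are algebraically independent over $\C(q)$, and asked whether the near-modularity of these series could be used to prove it.

The failure of modularity is described by the master identity of Dixit, Kesarwani and Kumar \cite{dkk}, which transforms $F_a(e^{-y})$ explicitly for every complex $a$. Put $\mathcal S_a(z):=F_a(e^{2\pi iz})$ for $\im z>0$, and define the obstruction to modularity by
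\begin{equation}\label{chidef}
\mathcal S_a(-1/v)=v^{a+1}\mathcal S_a(v)+\chi_a(v).
\end{equation}
Lewis and Zagier \cite{lz}, and in this form Bettin and Conrey \cite[Theorem 1]{bc}, showed that $\chi_a$ continues analytically to $|\arg v|<\pi$. At the end of \cite{dkk} it is asked whether the transformations for even $a$ have applications in transcendental number theory.

We give such an application. The statement one would like to prove is that Nesterenko's theorem remains true after the series $\theta^jF_a$, with $a\geq0$ even, are adjoined to $P,Q,R$. We fall short of this, and we do not prove that any single value is irrational. What we prove, in every weight and for relations of every degree, is that counterexamples are extremely scarce. The number of points carrying a relation of height at most $H$ is bounded in terms of $\log\log H$.

The closest earlier results are the counting theorems that grew out of the work of Bombieri and Pila \cite{bp}; see \cite{bj,bjs,cp,cy,masser}. For suitable analytic functions they bound the number of algebraic points of height at most $H$ on the graph by a power of $\log H$. Here the height of the point is separated from that of the relation, and the dependence on the latter is exponentially smaller. Moreover, a single relation among many values is enough for a point to be counted.

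The proof has two parts. The first is a polynomial bound for the order of vanishing of a polynomial in $q$ and our series. Such bounds usually come from algebraic differential or difference equations, and none is available here. We use \eqref{chidef} in their place. Iterating it expresses $\mathcal S_a$ at a continued fraction as an analytic function of the partial quotients, and these can then be moved off the integers.

The second part combines the box principle with Jensen's formula. The idea of playing the integrality of the first Taylor coefficient against polynomial growth in the unit disc comes from \cite{bdgp,nes,phil}. In contrast to those papers, we impose no vanishing at $q=0$. The auxiliary polynomial is given such a large degree in $q$ that the size of its coefficients does not depend on $H$.

\section{Main results}\label{mr}

In Theorems \ref{measure}--\ref{every}, $\ff=(f_1,\dots,f_\nu)$ is a fixed tuple of distinct members of the list
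\begin{equation}\label{list}
P,\quad Q,\quad R,\quad \theta^jF_a\qquad(a=0,2,4,\dots;\ j=0,1,2,\dots).
\end{equation}
The height of a polynomial is the largest modulus of its coefficients, and $\M(\alpha)$ is the Mahler measure of an algebraic number $\alpha$. Throughout, $d,D\geq1$ are integers and $B,H\geq3$.

We begin with a measure of algebraic independence.

\begin{theorem}\label{measure}
Let $0<\rho<1$ and put $T:=2dD\log B\log H$. There is a constant $C=C(\ff,\rho)$ with the following property. Among the algebraic numbers $\alpha$ of degree at most $d$ with $0<|\alpha|\leq\rho$ and $\M(\alpha)\leq B$, all but at most
\[
CD\log B\log T
\]
satisfy
\[
|U(f_1(\alpha),\dots,f_\nu(\alpha))|\geq\exp(-T^C)
\]
for every non-zero $U\in\Z[X_1,\dots,X_\nu]$ of degree at most $D$ and height at most $H$.
\end{theorem}

Call $\alpha$ \emph{$(D,H)$-exceptional} if $U(\ff(\alpha))=0$ for some such $U$, which may depend on $\alpha$. For exact relations there is a bound that is uniform on the whole disc.

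\begin{theorem}\label{count}
There is a constant $C=C(\ff)$ with the following property. Let $\kappa\geq1$. Let $\mathcal E$ be a set of $r\geq1$ algebraic numbers of degree at most $d$, each of which is $(D,H)$-exceptional and satisfies $0<|\alpha|<1$ and $\M(\alpha)\leq|\alpha|^{-\kappa}$. Then
\begin{equation}\label{counteqn}
\sum_{\alpha\in\mathcal E}\log\frac{1}{|\alpha|}\leq C\kappa D\log(2\kappa drD\log H).
\end{equation}
\end{theorem}

The next corollary covers the full range of bases in Chowla's conjecture.

\begin{corollary}\label{rational}
The number of rational $t>1$ with numerator at most $B$ for which $1/t$ is $(D,H)$-exceptional is
\[
O_{\ff}\left(B^{4/3}\big(D\log B\,\log(BD\log H)\big)^{1/3}\right).
\]
In particular, for fixed $\epsilon>0$ and all but $o(B^2)$ of these $t$, the numbers $f_1(1/t),\dots,f_\nu(1/t)$ satisfy no relation of degree at most $B^{1-\epsilon}$ and height at most $\exp(\exp B)$.
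\end{corollary}

For integer bases no bound on the point is needed.

\begin{corollary}\label{integer}
The product of $|b|$, over all integers $b$ with $|b|\geq2$ for which $1/b$ is $(D,H)$-exceptional, is at most $(2D\log H)^{CD}$, where $C=C(\ff)$.
\end{corollary}

Using derivatives at one point in place of many points gives a result without exceptions.

\begin{theorem}\label{every}
Let $f$ be a member of \eqref{list} and let $\alpha$ be algebraic with $0<|\alpha|<1$. Let $K$ be a number field of degree $d$ containing $\alpha$. Suppose that, for some positive integer $\Delta\leq H$, the numbers
\[
\Delta f(\alpha),\ \Delta(\theta f)(\alpha),\ \dots,\ \Delta(\theta^{k-1}f)(\alpha)
\]
are integers of $K$ whose conjugates have modulus at most $H$. Then $k\leq Cd\log(2d\log H)$, where $C=C(f,\alpha)$.
\end{theorem}

All of the above rests on the following theorem, in which the exponents may be complex. The condition on $\pm a$ cannot be dropped, since $\theta^aF_{-a}=F_a$ for every positive integer $a$.

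\begin{theorem}\label{mult}
Let $J\geq0$. Let $\mathcal A\subset\C$ be a finite set which contains no odd integer and no pair $\pm a$ with $a$ a positive integer. Let $\mathbf F$ be the tuple consisting of $P,Q,R$ and the series $\theta^jF_a$ with $a\in\mathcal A$ and $0\leq j\leq J$. There is a constant $C=C(\mathcal A,J)$ such that, for every $N\geq2$ and every complex polynomial $A$ of total degree at most $N$ and height $1$, the function $g(q):=A(q,\mathbf F(q))$ satisfies
\begin{equation}\label{multeqn}
\max_{|q|\leq1/2}|g(q)|\geq\exp(-N^C)\qquad\text{and}\qquad\operatorname{ord}_{q=0}g\leq N^C.
\end{equation}
\end{theorem}

The statement $g\neq0$ contains the functional independence predicted in \cite{zud}. For the values we need the polynomial bound.

Our last result shows that Corollary \ref{integer} cannot be improved in its dependence on $H$ by any argument that tolerates small changes in the coefficients.

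\begin{theorem}\label{sharp}
Let $a\geq0$ be an integer and $0<\epsilon\leq1$. There is a series $F^*(q)=\sum_{n\geq1}c_nq^n$, with $c_n\in\Z$ and $|c_n-\sigma_a(n)|\leq n^\epsilon$, such that $F^*(1/b)$ is rational for every integer $b\geq2$. For some $c>0$ and all large $H$, the product of those $b$ for which $F^*(1/b)$ has height at most $H$ exceeds $(\log H)^c$.
\end{theorem}

\section{Nuts and bolts}\label{prelim}

The letter $c$ denotes positive constants which depend only on the fixed data and may change from line to line. A power series $f$ with polynomially bounded coefficients satisfies
\begin{equation}\label{growth}
|f(q)|\leq(2/\delta)^c\qquad(|q|\leq e^{-\delta},\ 0<\delta\leq1).
\end{equation}
For $x>0$ and $y,z\geq1$, the inequality $\log(x/2y)\leq x/2y$ shows that
\begin{equation}\label{absorb}
x\leq y\log(zx)\quad\Longrightarrow\quad x\leq2y\log(2yz).
\end{equation}

We use some standard facts on heights \cite[Chapter 1]{bg}. A non-zero algebraic number satisfies $|\alpha|\geq1/\M(\alpha)$. If $\alpha\neq\alpha'$ have degree at most $d$ and Mahler measure at most $B$, then Liouville's inequality gives
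\begin{equation}\label{liouville}
|\alpha-\alpha'|\geq2^{-d^2}B^{-2d}.
\end{equation}
Let $\|\cdot\|_1$ be the sum of the moduli of the coefficients. If $U\neq0$ has integer coefficients and $V\in\C[X_1,\dots,X_\nu]$ has degree less than $L$ in each variable, then the multiplicativity of the Mahler measure gives
\begin{equation}\label{cofactor}
\|V\|_1\leq2^{\nu L}\|UV\|_1.
\end{equation}

Next comes a form of Schwarz's lemma. Write $[z,z']:=|z-z'|/|1-\bar z z'|$ for the pseudo-hyperbolic distance in the unit disc.

\begin{lemma}\label{schwarz}
Let $G$ be holomorphic in the unit disc with $|G|\leq E$. Let $z_1,\dots,z_\ell$ be points of the disc with $|G(z_k)|\leq\eta$ and $[z_i,z_k]\geq s$ for $i\neq k$, where $0<s\leq1$. Then
\[
|G(z)|\leq E\prod_{k=1}^{\ell}[z,z_k]+2\ell s^{-\ell}\eta.
\]
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the Blaschke product with zeros $z_1,\dots,z_\ell$, and let $\mathcal B_k$ be the same product with the $k$-th factor omitted. The function $p:=\sum_kG(z_k)\mathcal B_k/\mathcal B_k(z_k)$ agrees with $G$ at each $z_k$, and $|p|\leq E':=\ell s^{-\ell}\eta$. By the maximum principle, $|G-p|\leq(E+E')|\mathcal B|$.
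\end{proof}

Throughout the paper,
\[
\Omega:=\{u\in\C\setminus\{4\}:|\arg(u-4)|<3\pi/4\}.
\]
The following lemma is of Carlson's type. It depends on the opening of $\Omega$ being larger than $\pi$, which is why the continuation of $\chi_a$ beyond the right half-plane matters.

\begin{lemma}\label{carlson}
Let $m\geq1$, let $\mathcal K\subset\Omega$ be compact, and let $T$ be large in terms of $m$ and $\mathcal K$. Suppose that $G$ is holomorphic on $\Omega^m$, that $|G|\leq1$ there, and that $|G|\leq e^{-T}$ at the integer points of $[5,T]^m$. Then $|G|\leq\exp(-T^{1/7^m})$ on $\mathcal K^m$.
\end{lemma}

\begin{proof}
First let $m=1$. The map $w=(u-4)^{2/3}$ takes $\Omega$ onto the right half-plane, where the pseudo-hyperbolic distance is $|w-w'|/|w+\overline{w'}|$. Put $\ell=\lfloor\sqrt T\rfloor$ and use the points $w_k=k^{2/3}$, $1\leq k\leq\ell$. Their mutual distances are at least $1/(3\ell)$. On the image of $\mathcal K$,
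\[
\left|\frac{w-w_k}{w+w_k}\right|^2=1-\frac{4w_k\re w}{|w+w_k|^2}\leq\exp(-ck^{-2/3}).
\]
Lemma \ref{schwarz} now gives
\[
|G|\leq\exp(-c\ell^{1/3})+2\ell(3\ell)^\ell e^{-T}\leq\exp(-T^{1/7})
\]
on $\mathcal K$. For general $m$, apply this to one variable at a time, with $T,T^{1/7},T^{1/49},\dots$ in place of $T$.
\end{proof}

Finally, we count the values of polynomials at an algebraic point.

\begin{lemma}\label{values}
Let $K$ be a number field of degree $d$, let $\alpha\in K$, and put $\mathcal H:=\M(\alpha)^{[K:\Q(\alpha)]}$. Let $Y\geq1$. As $\beta_0,\dots,\beta_{N-1}$ run over the integers of $K$ whose conjugates have modulus at most $Y$, the sum $\sum_{i<N}\beta_i\alpha^i$ takes at most $(3NY)^d\mathcal H^N$ values.
\end{lemma}

\begin{proof}
Give the $d$-dimensional real space $K\otimes\mathbb R$ the norm
\[
\|\xi\|:=\max_\iota\frac{|\iota(\xi)|}{\max(1,|\iota(\alpha)|)^N},
\]
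where $\iota$ runs over the $d$ complex embeddings of $K$. All the sums have norm at most $NY$. Let $\xi\neq0$ be a difference of two of them. At each finite place $v$ we have $|\xi|_v\leq\max(1,|\alpha|_v)^N$, so the product formula gives $\|\xi\|^d\geq\mathcal H^{-N}$. Comparing volumes of balls, we find at most $(1+2NY\mathcal H^{N/d})^d$ values.
\end{proof}

\section{The obstruction to modularity $\chi_a(v)$}\label{obstruction}

Put $\Lambda_a(s):=(2\pi)^{-s}\Gamma(s)\zeta(s)\zeta(s-a)$. The following lemma is a variant of \cite[Theorem 1]{bc} suited to large $v$. We include the proof, which follows the one given there.

\begin{lemma}\label{mellin}
Let $a\in\C$, and let $\beta>|a|+1$ be a non-integer. Then
\begin{equation}\label{chiint}
\chi_a(v)=\sum_{\re s>-\beta}\operatorname{Res}\left(\Lambda_a(s)e^{-\pi is/2}v^s\right)-\frac{\cos(\pi a/2)}{2\pi}\int_{(-\beta)}\frac{\Lambda_a(a+1-s)}{\cos(\pi s/2)}\,v^s\,ds.
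\end{equation}
The right-hand side is holomorphic for $|\arg v|<\pi$. For each $\epsilon>0$ the integral is $O(|v|^{-\beta})$ in $|\arg v|\leq\pi-\epsilon$.
\end{lemma}

\begin{proof}
Let $\im v>0$. Mellin inversion and a shift of the contour show that $\mathcal S_a(-1/v)$ equals the sum of residues in \eqref{chiint} plus
\[
\frac1{2\pi i}\int_{(-\beta)}\Lambda_a(s)e^{-\pi is/2}v^s\,ds.
\]
Mellin inversion followed by $s\mapsto a+1-s$ also gives
\[
v^{a+1}\mathcal S_a(v)=\frac1{2\pi i}\int_{(-\beta)}ie^{\pi ia/2}\Lambda_a(a+1-s)e^{-\pi is/2}v^s\,ds.
\]
By the functional equation of $\zeta$,
\[
\Lambda_a(s)\cos\frac{\pi s}2=\Lambda_a(a+1-s)\sin\frac{\pi(s-a)}2.
\]
We subtract the two integrals and use
\[
\sin\frac{\pi(s-a)}2-ie^{\pi ia/2}\cos\frac{\pi s}2=-ie^{\pi is/2}\cos\frac{\pi a}2
\]
to obtain \eqref{chiint}. By Stirling's formula, its integrand is $O(|v|^{-\beta}|s|^ce^{-(\pi-|\arg v|)|\im s|})$.
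\end{proof}

It follows that $\chi_a$ and its derivatives have at most polynomial growth in $|v|\geq1$, $|\arg v|\leq3\pi/4$. It also follows that the residues form an asymptotic expansion of $\chi_a$ as $v\to\infty$, which may be differentiated term by term. Apart from finitely many terms, it comes from the poles $s=-k$ with $k$ a large odd integer. By the functional equation of $\zeta$, the corresponding term is
\begin{equation}\label{term}
\frac{(-2\pi i)^k}{k!}\zeta(-k)\zeta(-k-a)v^{-k}=\frac{4\cos(\pi a/2)}{(2\pi)^{a+2}}\,\frac{\Gamma(k+a+1)}{(2\pi i)^k}\,\zeta(k+1)\zeta(k+a+1)\,v^{-k}.
\end{equation}

From here to the end of Section \ref{cf}, $\mathcal A$ and $J$ are as in Theorem \ref{mult}, and $(a,j)$ runs over $\mathcal A\times\{0,\dots,J\}$. The argument for the next lemma is a standard one; compare \cite{kmp}.

\begin{lemma}\label{arith}
The arithmetic functions $n\mapsto n^j\sigma_a(n)$ are linearly independent over $\C$.
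\end{lemma}

\begin{proof}
These functions are multiplicative, with Euler factors $(1-p^jx)^{-1}(1-p^{a+j}x)^{-1}$. By the hypothesis on $\mathcal A$, the unordered pairs $\{j,a+j\}$ are distinct. For $z\neq0$, the equation $p^z=1$ holds for at most one prime $p$. So any two of the functions have different Euler factors at all but finitely many primes.

Suppose that a non-trivial relation holds on the integers coprime to some $n_0$. Choose $n_0$ and the relation so that the number of terms is least. Taking $n=1$ shows that at least two functions occur, say $h_1$ and $h_2$. Choose $p\nmid n_0$ and $e\geq1$ with $h_1(p^e)\neq h_2(p^e)$. From the relation at $p^en$, subtract $h_1(p^e)$ times the relation at $n$. This gives a shorter non-trivial relation on the integers coprime to $pn_0$, a contradiction.
\end{proof}

Define
\[
\omega_a(v):=v^{1-a}\chi_a'(v).
\]

\begin{lemma}\label{indep}
If $\lambda_{a,j}\in\C$ and $\sum_{a,j}\lambda_{a,j}\omega_a^{(j)}(v)$ is a polynomial, then every $\lambda_{a,j}$ is zero.
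\end{lemma}

\begin{proof}
Let $\re x$ be large. By \eqref{term}, the power $v^{-x}$ occurs in the asymptotic expansion of $\omega_a^{(j)}$ only when $k=x-a-j$ is an odd integer. Its coefficient is then
\[
\gamma_{a,j}\,\frac{\Gamma(x)}{(2\pi i)^x}\,(x-a-j)(x-j)\sum_{n=1}^\infty\frac{n^j\sigma_a(n)}{n^{x+1}}.
\]
Here $\gamma_{a,j}$ is independent of $x$, and it is non-zero because $\cos(\pi a/2)\neq0$.

Fix a class in $\C/2\Z$, and let $\sum'$ run over the pairs with $a+j$ in that class. By the uniqueness of asymptotic expansions,
\[
\sum_{n=1}^\infty\frac{p_n(x)}{n^{x+1}}=0,\qquad\text{where}\quad p_n(x):={\sum}'\lambda_{a,j}\gamma_{a,j}(x-a-j)(x-j)\,n^j\sigma_a(n),
\]
for all $x$ of large real part in a progression of difference $2$. The coefficients of $p_n$ grow polynomially in $n$. If some $p_n$ were non-zero, the first such term would dominate the series as $\re x\to\infty$. So all $p_n$ vanish. Now take the coefficient of $x^2$ and apply Lemma \ref{arith}.
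\end{proof}

\section{Continued fractions with complex partial quotients}\label{cf}

This section contains the proof of Theorem \ref{mult}. Let $\mathcal Y$ be the space of points
\[
y=\big(z,X_2,X_4,X_6,(X_{a,j})\big)
\]
with $|z|<1$ and the other coordinates arbitrary complex numbers. For $z$ in the half-disc $\mathbb D^+:=\{|z|<1,\ \im z>0\}$ and $q=e^{2\pi iz}$, put
\[
\Theta_0(z):=\big(z,P(q),Q(q),R(q),(\mathcal S_a^{(j)}(z))\big)\in\mathcal Y.
\]

Every point of $\Omega$ is at distance at least $2\sqrt2$ from the closed sector $|\arg v|\geq3\pi/4$. Hence, for $u\in\Omega$ and $|z|<1$, the number $v:=z+u$ satisfies $|v|>1$ and $|\arg v|<3\pi/4$. Define $\TT_u:\mathcal Y\to\mathcal Y$ by
\begin{equation}\label{Tu}
\TT_u(y):=\left(-\frac1v,\ v^2X_2+\frac{6v}{\pi i},\ v^4X_4,\ v^6X_6,\ \big(\widetilde\varphi_a^{\,(j)}(-1/v)\big)\right).
\end{equation}
Here $\varphi_a$ is any function holomorphic near $v$ with $\varphi_a^{(j)}(v)=X_{a,j}$ for $0\leq j\leq J$, and $\widetilde\varphi_a$ is defined by
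\begin{equation}\label{tilde}
\widetilde\varphi_a(-1/\xi)=\xi^{a+1}\varphi_a(\xi)+\chi_a(\xi).
\end{equation}
The derivatives of $\widetilde\varphi_a$ are found by applying powers of $\xi^2\frac d{d\xi}$ to \eqref{tilde}, so $\TT_u$ does not depend on the choice of $\varphi_a$. It is holomorphic in $(u,y)$, and it has the following properties.

\begin{enumerate}
\item[(i)] The differential $d\TT_u$ is everywhere invertible. Indeed, for fixed $z$ the map is affine and triangular in the other coordinates, with powers of $v$ on the diagonal.
\item[(ii)] We have $\partial\TT_u/\partial u=d\TT_u(\partial_z)$, since $z$ and $u$ enter only through $v$.
\item[(iii)] We have $1+\|\TT_u(y)\|\leq|u|^c(1+\|y\|)$, by Lemma \ref{mellin} and since $|u|\geq2\sqrt2$.
\item[(iv)] If $u\geq5$ is an integer and $z\in\mathbb D^+$, then $\TT_u(\Theta_0(z))=\Theta_0(-1/(z+u))$. This follows from periodicity, \eqref{chidef} and the transformation laws of $P,Q,R$.
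\end{enumerate}

For $z\in\mathbb D^+$ and $\mathbf u=(u_1,\dots,u_m)\in\Omega^m$, put
\[
\Theta_m(z,\mathbf u):=\TT_{u_m}\circ\dots\circ\TT_{u_1}(\Theta_0(z)).
\]
By (iv), integer values of $\mathbf u$ keep $\Theta_m$ on the curve $\Theta_0(\mathbb D^+)$. We now show that complex values fill an open set. The maximal rank argument is borrowed from the proof of the Chow--Rashevskii theorem.

\begin{lemma}\label{open}
For some $m\geq1$, the map $\Theta_m:\mathbb D^+\times\Omega^m\to\mathcal Y$ is a submersion at some point.
\end{lemma}

\begin{proof}
The function $I:=X_6^2/X_4^3$ is invariant under each $\TT_u$, and $I\circ\Theta_0$ is not constant. Fix $z_0\in\mathbb D^+$ at which $Q$, $R$ and $(I\circ\Theta_0)'$ are non-zero. Among all $m\geq1$ and $\mathbf u\in\Omega^m$, choose a pair for which $d\Theta_m$ has the largest rank at $(z_0,\mathbf u)$. Let $y=(z,X_2,X_4,X_6,(X_{a,j}))$ be the point $\Theta_m(z_0,\mathbf u)$, and let $W$ be the image of $d\Theta_m$ in the tangent space at $y$. Note that $X_4X_6\neq0$.

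Let $u,u'\in\Omega$. By (ii), the image of $d\Theta_{m+2}$ at $(z_0,\mathbf u,u,u')$ contains $d\TT_{u'}\big(d\TT_u(W)+\C\,\partial_z\big)$. By (i) and maximality, $\partial_z\in d\TT_u(W)$. In other words,
\[
\mathbf w_u:=(d\TT_u)^{-1}\partial_z\in W\qquad\text{for every }u\in\Omega.
\]

To compute $\mathbf w_u$, we move the first coordinate of $\TT_u(y)$ by $t$, keep the others fixed, and differentiate the preimage at $t=0$. With $v=z+u$, \eqref{Tu} gives
\begin{equation}\label{w1}
\dot z=v^2,\qquad\dot X_2=-2vX_2-\frac6{\pi i},\qquad\dot X_4=-4vX_4,\qquad\dot X_6=-6vX_6.
\end{equation}
For the other coordinates, the motion replaces $\widetilde\varphi_a$ by $\widetilde\varphi_a(\,\cdot-t)$. By \eqref{tilde}, the resulting derivative of $\varphi_a$ with respect to $t$ is
\[
\dot\varphi_a(\xi)=-\xi^{-a-1}\widetilde\varphi_a^{\,\prime}(-1/\xi)=-\xi^2\varphi_a'(\xi)-(a+1)\xi\varphi_a(\xi)-\omega_a(\xi).
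\]
Since $\dot X_{a,j}=\dot\varphi_a^{(j)}(v)+v^2\varphi_a^{(j+1)}(v)$, Leibniz's rule gives
\begin{equation}\label{w2}
\dot X_{a,j}=-(a+1+2j)vX_{a,j}-j(a+j)X_{a,j-1}-\omega_a^{(j)}(v),
\end{equation}
where the middle term is absent for $j=0$.

Now let
\[
\lambda=\lambda_0\,dz+\lambda_2\,dX_2+\lambda_4\,dX_4+\lambda_6\,dX_6+\sum_{a,j}\lambda_{a,j}\,dX_{a,j}
\]
be a covector at $y$ that vanishes on $W$. Then $\lambda(\mathbf w_u)=0$ for all $u\in\Omega$. By \eqref{w1} and \eqref{w2}, $\sum\lambda_{a,j}\omega_a^{(j)}(v)$ is a polynomial in $v$. So all $\lambda_{a,j}$ vanish, by Lemma \ref{indep}. Comparing powers of $v$ in what remains, we get
\[
\lambda_0=\lambda_2=0,\qquad 4X_4\lambda_4+6X_6\lambda_6=0.
\]
Thus $\lambda$ is a multiple of $dI$. But $W$ contains the derivative of $\Theta_m$ with respect to its first argument, and on this vector $dI$ takes the value $(I\circ\Theta_0)'(z_0)\neq0$. Hence $\lambda=0$, and $W$ is the whole tangent space.
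\end{proof}

\begin{proof}[Proof of Theorem \ref{mult}]
The map
\[
\Pi(y):=\big(e^{2\pi iz},X_2,X_4,X_6,((2\pi i)^{-j}X_{a,j})\big)
\]
is open, and $\Pi(\Theta_0(z))=(q,\mathbf F(q))$. By Lemma \ref{open}, there are $m\geq1$ and compact sets $\mathcal K_0\subset\mathbb D^+$ and $\mathcal K\subset\Omega$ such that $\Pi(\Theta_m(\mathcal K_0\times\mathcal K^m))$ contains a polydisc. These choices do not depend on $A$.

Since $A$ has height $1$, Cauchy's inequalities show that the maximum of $|A|$ on this polydisc is at least $e^{-cN}$. By (iii), there is an integer $c_1\geq1$ such that
\[
G(z,\mathbf u):=(u_1\cdots u_m)^{-c_1N}A\big(\Pi(\Theta_m(z,\mathbf u))\big)
\]
has modulus at most $1$ on $\mathcal K_0\times\Omega^m$. Hence, for a sufficiently large constant $c_2$, we have $|G|>e^{-c_2N}$ at some point of $\mathcal K_0\times\mathcal K^m$.

Put $T:=(c_2N)^{7^m}$. By Lemma \ref{carlson}, there are $z\in\mathcal K_0$ and an integer point $\mathbf u\in[5,T]^m$ with $|G(z,\mathbf u)|>e^{-T}$. By (iv), $\Theta_m(z,\mathbf u)=\Theta_0(z_m)$, where $z_0=z$ and $z_i=-1/(z_{i-1}+u_i)$. Each of these steps divides the imaginary part by at most $(T+1)^2$. Therefore
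\[
\max_{|q|\leq e^{-\delta}}|g(q)|\geq|g(e^{2\pi iz_m})|>e^{-T},\qquad\delta:=c_3T^{-2m},
\]
for some constant $0<c_3\leq1/2$.

By \eqref{growth}, $\log|g|\leq cN\log(4/\delta)$ on $|q|=e^{-\delta/2}$. Hadamard's three circles theorem, with radii $1/2$, $e^{-\delta}$ and $e^{-\delta/2}$, now gives
\[
\log\max_{|q|\leq1/2}|g(q)|\geq-\frac2\delta\left(T+cN\log\frac4\delta\right)\geq-N^c.
\]
This is the first inequality of \eqref{multeqn}. If $\mu=\operatorname{ord}_{q=0}g$, then Schwarz's lemma gives
\[
\max_{|q|\leq1/2}|g|\leq(2/3)^\mu\max_{|q|\leq3/4}|g|\leq(2/3)^\mu e^{cN},
\]
and the second inequality follows.
\end{proof}

\section{Proofs of the theorems on values and their corollaries}\label{vals}

We say that $A\in\Z[q,X_1,\dots,X_\nu]$ has \emph{type} $(N,L,Z)$ if it is non-zero, has degree less than $N$ in $q$ and less than $L$ in each $X_i$, and has height at most $Z$. By Theorem \ref{mult}, we may then write
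\[
g(q):=A(q,\ff(q))=q^\mu h(q),\qquad h(0)\neq0.
\]

\begin{lemma}\label{jensen}
If $A$ has type $(N,L,Z)$, then $|h(0)|\geq1$, $\mu\leq(2NL)^c$, and
\begin{equation}\label{hbound}
\log|h(q)|\leq\log Z+cL\log(2NL/\delta)\qquad\left(|q|\leq e^{-\delta},\ 0<\delta\leq\tfrac1{\mu+1}\right).
\end{equation}
If $g$ vanishes at non-zero points $\alpha_1,\dots,\alpha_r$ of the unit disc, counted with multiplicity, and $r\geq1$, then
\begin{equation}\label{zeros}
\sum_{i=1}^r\log\frac1{|\alpha_i|}\leq\log Z+cL\log(2NLr).
\end{equation}
\end{lemma}

\begin{proof}
The series in \eqref{list} have integer coefficients, so $h(0)$ is a non-zero integer. The bound for $\mu$ comes from Theorem \ref{mult}. On $|q|=e^{-\delta}$ we have $|q|^{-\mu}\leq e$, so \eqref{growth} and the maximum principle give \eqref{hbound}.

Now take $\delta=1/(\mu+r)$. By Jensen's formula,
\[
\sum_{i=1}^r\log\frac{e^{-\delta}}{|\alpha_i|}\leq\max_{|q|=e^{-\delta}}\log|h(q)|-\log|h(0)|,
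\]
since points with $|\alpha_i|\geq e^{-\delta}$ contribute non-positive terms. As $r\delta\leq1$, this gives \eqref{zeros}.
\end{proof}

The degree $N$ enters \eqref{zeros} only through its logarithm. In the next lemma $N$ is polynomial in $\log H$ and $Z$ is independent of $H$, and this is the source of the double logarithm.

\begin{lemma}\label{siegel}
Let $\kappa\geq1$. Let $\mathcal E$ be a set of $r\geq1$ algebraic numbers $\alpha$ of degree at most $d$ with $0<|\alpha|<1$ and $\M(\alpha)\leq|\alpha|^{-\kappa}$, and put $\Sigma:=\sum_{\alpha\in\mathcal E}\log(1/|\alpha|)$. For each $\alpha\in\mathcal E$, let $U_\alpha\in\Z[X_1,\dots,X_\nu]$ be non-zero, of degree at most $D$ and height at most $H$. Then there is a polynomial $A$ of type $(N,L,Z)$, with
\[
L=\lceil4\nu\kappa D\rceil,\qquad N\leq(2\kappa drD\log H)^c,\qquad\log Z\leq2+\Sigma/2,
\]
such that $U_\alpha$ divides $A(\alpha,X)$ in $\C[X_1,\dots,X_\nu]$ for every $\alpha\in\mathcal E$.
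\end{lemma}

\begin{proof}
Consider the $L^\nu$-dimensional space of polynomials of degree less than $L$ in each $X_i$. The products of $U_\alpha$ with the monomials of degree less than $L-D$ in each $X_i$ span a subspace of codimension
\[
s=L^\nu-(L-D)^\nu\leq\nu DL^{\nu-1}\leq\frac{L^\nu}{4\kappa}.
\]
By Cramer's rule, this subspace is the common kernel of $s$ linear forms $\ell_{\alpha,1},\dots,\ell_{\alpha,s}$ with integer coefficients of modulus at most $(L^\nu H)^{L^\nu}$. Put
\[
Y:=L^\nu(L^\nu H)^{L^\nu},\qquad N:=\lceil3dr\log(3Y)\rceil^2,\qquad Z:=\lceil e^{1+\Sigma/2}\rceil.
\]
These satisfy the stated bounds. Since $\log N\leq2\sqrt N$, we also have $dr\log(3NY)\leq N$.

Let $A=\sum_{i<N}A_i(X)q^i$ run over the $(Z+1)^{NL^\nu}$ polynomials with these degrees and with coefficients in $\{0,1,\dots,Z\}$. To each one attach the $rs$ numbers
\[
\sum_{i<N}\ell_{\alpha,k}(A_i)\,\alpha^i\qquad(\alpha\in\mathcal E,\ 1\leq k\leq s).
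\]
By Lemma \ref{values} with $K=\Q(\alpha)$, the logarithm of the number of tuples that arise is at most
\[
s\big(dr\log(3NYZ)+\kappa N\Sigma\big)\leq\frac{NL^\nu}4(1+\log Z+\Sigma)<NL^\nu\log Z.
\]
So two of the polynomials give the same tuple, and their difference has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
Choose $U_\alpha$ with $U_\alpha(\ff(\alpha))=0$, and take $A$ from Lemma \ref{siegel}. Then $g$ vanishes on $\mathcal E$, so \eqref{zeros} gives
\[
\Sigma\leq2+\Sigma/2+cL\log(2NLr).
\]
Inserting the bounds for $L$ and $N$ yields \eqref{counteqn}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rational}]
Put $\Xi:=D\log B\log(BD\log H)$. We may assume $\Xi<B^2$. Let $\delta:=(\Xi/B^2)^{1/3}$, so that $B^{-2/3}\leq\delta<1$. At most $\delta B^2$ of the rationals $t$ in question have $\log t<\delta$. To the other exceptional points, say $r\leq B^2$ in number, apply Theorem \ref{count} with $d=1$ and $\kappa=\delta^{-1}\log B$. It gives $r\delta\ll\Xi/\delta$. The total is therefore
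\[
\ll\delta B^2+\Xi/\delta^2\ll B^{4/3}\Xi^{1/3}.
\]
For the last assertion, note that $\Xi\ll B^{2-\epsilon}\log B$ in that case.
\end{proof}

\begin{proof}[Proof of Corollary \ref{integer}]
Apply Theorem \ref{count}, with $\kappa=d=1$, to any finite non-empty set of exceptional points $1/b$. The sum $\Sigma=\sum\log|b|$ satisfies $r\leq2\Sigma$, so $\Sigma\leq cD\log(4\Sigma D\log H)$. By \eqref{absorb}, $\Sigma\ll D\log(2D\log H)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{measure}]
Constants may now depend on $\rho$. Put $\lambda:=\log(1/\rho)$ and $\kappa:=\max(1,\lambda^{-1})\log B$. Let $\mathcal E$ consist of $r$ of the points in question, and suppose that $|U_\alpha(\ff(\alpha))|\leq\eta$ for each $\alpha\in\mathcal E$, with $U_\alpha$ as in the theorem.

Take $A$ from Lemma \ref{siegel}, and put $\delta:=\min(1,\lambda/2)/(\mu+r)$. By \eqref{hbound}, $|h|\leq E$ on $|q|\leq e^{-\delta}$, where
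\[
\log E=\Sigma/2+cD\log B\log(rT).
\]
Apply Lemma \ref{schwarz} to $h(e^{-\delta}z)$, with the points $e^\delta\alpha$, at $z=0$. By \eqref{liouville} we may take $s=2^{-d^2-1}B^{-2d}$. We obtain
\begin{equation}\label{approx}
1\leq|h(0)|\leq Ee^{1-\Sigma}+2rs^{-r}\max_{\alpha\in\mathcal E}|h(\alpha)|.
\end{equation}
Since $\Sigma\geq r\lambda$, it follows from \eqref{absorb} that there is a constant $C_1$ such that $Ee^{1-\Sigma}\leq1/2$ whenever $r>C_1D\log B\log T$.

Suppose that $r$ is the least integer exceeding $C_1D\log B\log T$. As $\Sigma\leq r\log B$, each of $r$, $L$, $N$, $\mu$, $\log Z$ and $\log(1/s)$ is at most $T^c$. Write $A(\alpha,X)=U_\alpha V_\alpha$. By \eqref{cofactor} and $|\alpha|\geq1/B$,
\[
|h(\alpha)|=|\alpha|^{-\mu}\,|U_\alpha(\ff(\alpha))|\,|V_\alpha(\ff(\alpha))|\leq\eta\,B^\mu e^{cL}NL^\nu Z\leq\eta\exp(T^c).
\]
So \eqref{approx} forces $\eta\geq\exp(-T^c)$. If $C$ is large enough, there is therefore no set of $r$ points at which the inequality of the theorem fails.
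\end{proof}

\begin{proof}[Proof of Theorem \ref{every}]
We take $\nu=1$ and $\ff=(f)$. Put $\lambda:=\log(1/|\alpha|)$ and $\kappa:=\lambda^{-1}\log\M(\alpha)\geq1$, and set
\[
L:=\lceil4\kappa d\rceil,\qquad N:=\lceil12(dkL\log H)^2\rceil^2,\qquad Z:=\lceil e^{1+k\lambda/2}\rceil,\qquad Y:=L(N+L)^kH^L.
\]
Then $dk\log(3NY)\leq dk(5k\log N+L\log H)\leq N$.

Let $A$ have degree less than $N$ in $q$ and less than $L$ in $X$, with coefficients in $\{0,\dots,Z\}$, and put $g=A(q,f)$. By Leibniz's rule, for $0\leq j<k$ the number $\Delta^L(\theta^jg)(\alpha)$ has the form $\sum_{i<N}\beta_i\alpha^i$, where the $\beta_i$ are integers of $K$ with conjugates of modulus at most $YZ$. By Lemma \ref{values}, the logarithm of the number of $k$-tuples that arise is at most
\[
k\big(d\log(3NYZ)+\kappa\lambda dN\big)\leq\frac{NL}4(1+\log Z+k\lambda)<NL\log Z.
\]
Taking a difference, we get a polynomial of type $(N,L,Z)$ for which $g$ has a zero of order at least $k$ at $\alpha$. By \eqref{zeros},
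\[
k\lambda\leq2+k\lambda/2+cL\log(2NLk).
\]
Thus $k\ll d\log(2dk\log H)$, and \eqref{absorb} completes the proof.
\end{proof}

\section{A perturbed Lambert series with rational values}\label{example}

The construction below is a quantitative variant of those of Mahler \cite{mahler} and of Marques and Moreira \cite{mm}.

\begin{proof}[Proof of Theorem \ref{sharp}]
For $b\geq2$, put $N_b:=\lceil((b+1)!)^{1/\epsilon}\rceil$ and $W_b(q):=\prod_{k=2}^{b-1}(1-kq)$. We take
\[
F^*(q):=F_a(q)+\sum_{b\geq2}q^{N_b}W_b(q)E_b(q),\qquad E_b(q):=\sum_{i\geq1}e_{b,i}q^i,
\]
with digits $e_{b,i}\in\{0,\dots,b-1\}$ to be chosen. Since $\|W_b\|_1=b!/2$, the contributions to the coefficient of $q^n$ in $F^*-F_a$ have total modulus at most
\[
\sum_{b:\,N_b\leq n}b\cdot b!\leq n^\epsilon.
\]
In particular, the series converges absolutely for $|q|<1$.

We choose $E_2,E_3,\dots$ in turn. At $q=1/b$ the terms of index larger than $b$ vanish, and those of smaller index are already fixed. We have $W_b(1/b)\geq b^{-b}$, and $E_b(1/b)$ can be any number in $[0,1]$. So we can arrange that $F^*(1/b)\in b^{-N_b-b}\Z$.

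These values are bounded, so the logarithm of the height of $F^*(1/b)$ is at most $(b!)^{c_0}$ for some constant $c_0$. Given a large $H$, let $b_0$ be the largest integer with $(b_0!)^{c_0}\leq\log H$. Then all of $2,\dots,b_0$ occur in the product, and $\log H<((b_0+1)!)^{c_0}\leq(b_0!)^{3c_0}$.
\end{proof}

\section{Concluding remarks and future directions}\label{cr}

One expects that there are no exceptional algebraic points at all. Our bounds tend to infinity with $H$, so they do not exclude any given point, and they leave Chowla's conjecture open. Theorem \ref{sharp} shows that a proof must make finer use of the coefficients $\sigma_a(n)$ than of their integrality and size.

Theorem \ref{mult} applies to negative even $a$, and so to the series in the companion to Ramanujan's formula for $\zeta(2m+1)$ found in \cite{dkk}. The results on values do not, because the coefficients are no longer integers and the bound $|h(0)|\geq1$ is lost. It would be of interest to know whether a doubly logarithmic bound holds there as well.

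The exponent $C$ in Theorem \ref{mult} is large, since each partial quotient costs a factor $7$ in Lemma \ref{carlson}. For a tuple of $\nu$ functions, counting coefficients shows that it is at least $\nu+1$. For $P,Q,R$ alone, Nesterenko \cite{nes} proved the bound $O(N^4)$ for the order of vanishing. Does the bound $O(N^{\nu+1})$ hold in general?

\end{document}
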